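# Expected Contextual Utility and a Short Proof of Its Representation Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Honda and Sun that characterizes expected contextual utility. The axioms and the conclusion are unchanged. Every weight that appears in the axioms solves the same linear equation, and under the representation its solution is the utility of a prize in a known context. This observation replaces the five lemmas and the case analysis of the original proof with one elementary lemma and one identity. It also yields their uniqueness theorem without further computation.

## 1 Introduction

Expected utility (EU) gives a prize the same utility in every lottery. The examples of Allais (1953) started a long search for models that relax this requirement. In the expected contextual utility (ECU) model of Honda and Sun (2024), a decision maker (DM) regards prizes at or below a fixed threshold as disappointing. The probability of such prizes, called the *context* of the lottery, selects the utility function that she applies to it. Their main theorem characterizes the model by five axioms and a regularity condition.

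We give a proof of that theorem that (i) covers the full statement, including the EU case; (ii) uses no outside result; and (iii) identifies the threshold and all the utilities by a single calculation.

A numerical example shows the idea. Let prizes range from 0 to 100, and suppose that the DM reports
$$(40,\,0.2;\ 0,\,0.8)\sim(100,\,0.06;\ 0,\,0.94).$$
Since $0.06=0.2\times0.3$, she treats the prize 40 in the left lottery as a 0.3 chance of the best prize. If she follows an ECU with utilities scaled from 0 to 1, then 0.3 is the utility of 40 *in the context of the left lottery*. Now vary the probability 0.2. If 40 is disappointing, the context stays at 1 and the answer stays at 0.3. Otherwise the context moves, and the answers trace out the utility of 40 across contexts. One kind of question therefore reveals both the threshold and the utilities.

Identity $(\star)$ in the Appendix states this in general. Table 1 shows what it replaces.

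| Task | Honda and Sun | This paper |
|---|---|---|
| The weights exist | Lemma 1: two arguments by contradiction | Solve a linear equation |
| The axioms are sufficient | Two constructions | One construction |
| Replacement monotonicity is necessary | Two computations | Identity $(\star)$ |
| The threshold is recovered | Lemma 2 | Identity $(\star)$ |
| The weights equal the utilities | Lemmas 3, 4 and 5 | Identity $(\star)$ |
| Substitutability and regularity are necessary | Three cases and two cases | Immediate from the preceding row |
| The representation is unique | A second identification argument | Already established |

*Table 1: Comparison of the Two Proofs*

Section 2 reviews earlier work and the ideas we borrow. Section 3 defines the model, Section 4 states the axioms and results, and Section 5 concludes. The Appendix contains the complete proofs.

## 2 Related Literature

The closest work is Honda and Sun (2024), which contains the only earlier proof we know. The model, the axioms, and Theorems 1 and 2 are theirs. So are the ideas of using substitution weights as utilities and of detecting the threshold by mixing a prize with the worst one. Our contribution is the shorter argument. We translate the first four axioms into an equivalent numerical statement, which serves both directions of the theorem, and then derive all of the identification from one identity.

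Measuring a lottery by an equivalent gamble on the best and worst prizes is classical. It goes back to von Neumann and Morgenstern (1947), and Luce and Raiffa (1957, Chapter 2) derive EU by substituting such a gamble for each prize. Part (a) of our Lemma 1 is this standard construction, which Dillenberger and Lu (2026) also use for domain-specific risk attitudes. Comparisons like the one in our example are the lottery equivalents of McCord and de Neufville (1986). Ozbek (2026) likewise elicits utility by mixing a prize with the best or the worst one, in an extension of the disappointment aversion of Gul (1991).

Utility functions that depend on the lottery appear in Becker and Sarin (1987) and Schmidt (2001). More recently, Scholz and Troccoli Moretti (2026) let utility depend on an exogenous partition of the lotteries. In the ECU theorem the partition has to be recovered from preferences. Our proof invokes none of the results in these works.

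## 3 Expected Contextual Utility Representation

### 3.1 Defining the Representation

Fix real numbers $w<b$ and put $X=[w,b]$. Let $\mathcal L$ be the set of finitely supported probability measures on $X$, and let $\succsim$ be a binary relation on $\mathcal L$ with symmetric part $\sim$. The sure prize $x$ is written $\delta_x$. A function $V$ *represents* $\succsim$ if $p\succsim q\iff V(p)\ge V(q)$ for all $p,q\in\mathcal L$.

Given a threshold $d\in X$, the *context* of $p$ is $p([w,d])$. A lottery with context $\pi$ has its support in $X^d_\pi$, where
$$X^d_0=(d,b],\qquad X^d_1=[w,d],\qquad X^d_\pi=X\ \text{ for }0<\pi<1.$$
A family of functions $u_\pi:X^d_\pi\to\mathbb R$, $\pi\in[0,1]$, is **contextual** if it meets three conditions.

- **(C1)** There are numbers $u(w)<u(b)$ with $u_\pi(w)=u(w)$ and $u_\pi(b)=u(b)$ wherever these are defined.
- **(C2)** Every $u_\pi$ takes values in $[u(w),u(b)]$.
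- **(C3)** If $d<b$, then for each $x\in(w,b)$ the map $\pi\mapsto u_\pi(x)$ is nonconstant on $(0,1)$.

**Definition 1.** An *ECU representation* of $\succsim$ consists of a threshold $d$ and a contextual family $(u_\pi)$ such that $\succsim$ is represented by
$$V(p)=\sum_{x\in\operatorname{supp}p}p(x)\,u_\pi(x),\qquad \pi=p([w,d]).\tag{1}$$

When $d=b$, every lottery has context 1 and the DM maximizes EU. When $d<b$, every number in $[0,1]$ is the context of some lottery.

### 3.2 Normalization and Standard Gambles

Applying one increasing affine map to all the $u_\pi$ preserves (C1)–(C3) and the preference. We may therefore *normalize* a representation so that $u(w)=0$ and $u(b)=1$.

For $t\in[0,1]$, the *standard gamble* $g_t$ is $t\delta_b+(1-t)\delta_w$. Thus $g_0=\delta_w$ and $g_1=\delta_b$. A mixture of standard gambles is again a standard gamble:
$$\sum_i\lambda_i\,g_{t_i}=g_{\sum_i\lambda_it_i}.\tag{2}$$

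## 4 Representation Theorem and Uniqueness

### 4.1 Axioms

We state the axioms of Honda and Sun with their numbering.

**Axiom 1.** The relation $\succsim$ is a weak order, that is, complete and transitive.

**Axiom 2 (Monotonicity).** For $t,t'\in[0,1]$, we have $g_t\succsim g_{t'}$ iff $t\ge t'$.

**Axiom 3 (Replacement Monotonicity).** All $x\in X$ and $\alpha\in[0,1]$ satisfy
$$\alpha\delta_b+(1-\alpha)\delta_x\ \succsim\ g_\alpha\ \succsim\ \alpha\delta_x+(1-\alpha)\delta_w.$$

**Axiom 4 (Weak Solvability).** Every lottery is indifferent to some standard gamble.

The last axiom involves weights defined by indifferences, and we obtain all of them from one equation. Call $V:\mathcal L\to[0,1]$ a *calibration* if it represents $\succsim$ and $V(g_t)=t$ for all $t$. A *test lottery* mixes a prize with the worst or the best one. It has the form $m\delta_x+(1-m)g_s$ with $x\in X$, $m\in(0,1]$ and $s\in\{0,1\}$. Given a calibration, define the real number $R_s(x,m)$ by
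$$V\big(m\delta_x+(1-m)g_s\big)=m\,R_s(x,m)+(1-m)s.\tag{3}$$

**Lemma 1.**

*(a) Axioms 1, 2 and 4 hold iff a calibration exists.*

*(b) Given a calibration, Axiom 3 holds iff every $R_s(x,m)$ lies in $[0,1]$. In that case $R_s(x,m)$ is the unique $t\in[0,1]$ such that*
$$m\delta_x+(1-m)g_s\ \sim\ mg_t+(1-m)g_s.\tag{4}$$

*Proof.* Given in Appendix A. ∎

Assume Axioms 1–4. Honda and Sun define $\phi_x$ by $\delta_x\sim g_{\phi_x}$ and set $\tilde d=\sup\mathcal D$, where
$$\mathcal D=\big\{x\in[w,b):\ m\delta_x+(1-m)\delta_w\sim mg_{\phi_x}+(1-m)\delta_w\ \text{ for all }m\in[0,1]\big\}.$$
This set contains $w$, so $\tilde d\in X$. The indifference is automatic at $m=0$. For $m>0$ it says, by Lemma 1, that $R_0(x,m)=\phi_x=R_0(x,1)$. Hence
$$\mathcal D=\{x\in[w,b):\ R_0(x,\cdot)\text{ is constant}\}.\tag{5}$$

For $x\in X^{\tilde d}_\alpha$, their weight $\phi^\alpha_x$ is the solution $t$ of (4) for the test lottery
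$$\alpha\delta_x+(1-\alpha)\delta_b\ \text{ if }x\le\tilde d,\qquad\quad(1-\alpha)\delta_x+\alpha\delta_w\ \text{ if }x>\tilde d.\tag{6}$$
So $\phi^\alpha_x$ equals $R_1(x,\alpha)$ or $R_0(x,1-\alpha)$, respectively. The condition $x\in X^{\tilde d}_\alpha$ says exactly that the coefficient of $\delta_x$ in (6) is positive. Only these pairs $(x,\alpha)$ occur below.

**Axiom 5 (Contextual Substitutability).** Every $p\in\mathcal L$ satisfies
$$p\sim\sum_{x\in\operatorname{supp}p}p(x)\,g_{\phi^\alpha_x},\qquad\text{where }\alpha=p([w,\tilde d]).$$

**Regularity Condition.** If $\tilde d<b$, then for each $x\in(w,b)$ the map $\alpha\mapsto\phi^\alpha_x$ is nonconstant on $(0,1)$.

**Theorem 1 (Honda and Sun).** *Axioms 1–5 and the Regularity Condition together are necessary and sufficient for $\succsim$ to have an ECU representation.*

*Proof.* Given in Appendix A. ∎

### 4.2 Uniqueness

The proof of Theorem 1 expresses the threshold and the normalized utilities in terms of $\succsim$ alone. Uniqueness is therefore a by-product.

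**Theorem 2 (Honda and Sun).** *Let $(d,(u_\alpha))$ be an ECU representation of $\succsim$ with $d<b$. The ECU representations of $\succsim$ are exactly the pairs $(d,(ku_\alpha+c))$, where $k>0$ and $c\in\mathbb R$ do not depend on $\alpha$.*

*Proof.* Given in Appendix A. ∎

## 5 Concluding Remarks

The proof shows what each assumption does. Axioms 1, 2 and 4 put all lotteries on the scale of standard gambles. Axiom 3 makes the solutions of (3) probabilities. Axiom 5, read on that scale, is formula (1), and the Regularity Condition is (C3). The remaining issue is whether the threshold and weights defined from preferences agree with those of a given representation. Evaluating a test lottery settles it.

## Appendix A: Proofs

### Proof of Lemma 1

(a) Under Axioms 1, 2 and 4, each $p$ is indifferent to exactly one $g_t$. Set $V(p)=t$. Then $V(g_t)=t$, and
$$p\succsim q\iff g_{V(p)}\succsim g_{V(q)}\iff V(p)\ge V(q).$$
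Conversely, a calibration gives Axiom 1 because it represents $\succsim$, Axiom 2 because $V(g_t)=t$, and Axiom 4 because $p\sim g_{V(p)}$.

(b) In each comparison of Axiom 3, write $m$ for the coefficient of $\delta_x$. The comparisons are trivial for $m=0$. For $m>0$ they read
$$V\big(m\delta_x+(1-m)g_1\big)\ge1-m\qquad\text{and}\qquad V\big(m\delta_x+(1-m)g_0\big)\le m.$$
By (3), these say $R_1\ge0$ and $R_0\le1$. The other two bounds, $R_1\le1$ and $R_0\ge0$, always hold because $0\le V\le1$. Finally, by (2) the right side of (4) has value $mt+(1-m)s$. Comparing with (3), we see that (4) holds iff $t=R_s(x,m)$. ∎

### Proof of Theorem 1

**Sufficiency.** Let $V$ be a calibration. Put $d=\tilde d$ and $u_\alpha(x)=\phi^\alpha_x\in[0,1]$ for $x\in X^d_\alpha$. Since $\delta_w=g_0$ and $\delta_b=g_1$, the solution of (4) is 0 for $x=w$ and 1 for $x=b$. So (C1) and (C2) hold, and (C3) is the Regularity Condition. Applying $V$ to both sides of Axiom 5 and using (2) gives (1).

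**Necessity.** Take a normalized ECU representation. By (C1) and (C2), the function $V$ in (1) is a calibration, so Lemma 1(a) gives Axioms 1, 2 and 4. By (1), a test lottery with context $\pi$ has value $mu_\pi(x)+(1-m)s$. Comparing with (3), we obtain
$$R_s(x,m)=u_\pi(x),\qquad\text{where $\pi$ is the context of }m\delta_x+(1-m)g_s.\tag{$\star$}$$
These numbers lie in $[0,1]$, so Lemma 1(b) gives Axiom 3.

Let $x<b$. As $m$ runs over $(0,1]$, the context of $m\delta_x+(1-m)\delta_w$ stays at 1 if $x\le d$, and it runs over $[0,1)$ if $x>d$. By $(\star)$ and (C3), $R_0(x,\cdot)$ is therefore constant iff $x\le d$. Thus (5) gives $\mathcal D=[w,d]\setminus\{b\}$, and so
$$\tilde d=d.\tag{7}$$

Now let $\alpha$ be the context of some lottery, so that $d<b$ or $\alpha=1$. Then the test lottery (6) has context $\alpha$, and $(\star)$ gives
$$\phi^\alpha_x=u_\alpha(x)\qquad\text{for all }x\in X^d_\alpha.\tag{8}$$
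By (2), (7) and (8), both sides of Axiom 5 have value $\sum_xp(x)u_\alpha(x)$, so that axiom holds. If $d<b$, then (8) holds for every $\alpha$ and turns (C3) into the Regularity Condition. ∎

### Proof of Theorem 2

By (7), every ECU representation of $\succsim$ has threshold $\tilde d=d<b$. By (8), its normalized utilities are the weights $\phi^\alpha_x$, which depend only on $\succsim$. Any two representations thus have the same normalization, so they differ by one increasing affine map. The converse was noted in Section 3.2. ∎
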